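# Cycles with exit give level-transitive automaton groups: a short proof of the Klimann–Picantin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimann and Picantin proved that every finite automaton having a cycle with exit can be given invertible outputs so that it generates an infinite group. We prove this directly from the definitions, with one construction and one induction. A single state permutes the alphabet cyclically, and every other state copies its input letter. The resulting group is transitive on the words of each length, which is stronger than being infinite.

## 1. Definitions and statement

An *automaton* consists of a finite nonempty set $A$ of states, a finite nonempty alphabet $\Sigma$, and a map $\delta_a\colon A\to A$ for each $a\in\Sigma$. Its *transitions* are the labelled edges $q\xrightarrow{a}\delta_a(q)$.

A *cycle* is a closed path $x_1\to\cdots\to x_m\to x_1$ through $m\ge1$ distinct states. An *exit* of this cycle is a transition $x_k\to y$ with $y\ne x_{k+1}$, where indices are taken modulo $m$. The state $y$ may lie on the cycle or off it, so this definition covers both the internal and the external exits of [5]. An exit can exist only if $|\Sigma|\ge2$.

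To *enrich* the automaton into an *invertible Mealy automaton* is to choose a permutation $\rho_q$ of $\Sigma$ for each state $q$. These maps extend to words by fixing the empty word and setting

$$\rho_q(aw)=\rho_q(a)\,\rho_{\delta_a(q)}(w)\qquad(a\in\Sigma,\ w\in\Sigma^*).$$

In other words, one follows the path from $q$ labelled by the input, and each letter is permuted by the state that reads it. The extended maps are permutations of $\Sigma^*$. The group $G$ they generate is the *group generated by the Mealy automaton*. Its elements preserve lengths and prefixes, so

$$g(v\Sigma)=g(v)\Sigma\qquad(g\in G,\ v\in\Sigma^*).\tag{1}$$

The group is *level-transitive* if it acts transitively on $\Sigma^n$ for every $n\ge0$.

**Theorem.** *Any automaton with a cycle with exit can be enriched into an invertible Mealy automaton generating an infinite group. Moreover, this can be done so that the group is level-transitive and only one state permutes the alphabet nontrivially.*

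The first sentence is the main theorem of Klimann and Picantin [5].

## 2. Previous work and what is new

Antonenko [1] and Russyev [6] showed independently that an automaton with no cycle with exit generates a finite group, whichever output permutations are chosen. Antonenko also showed that an automaton having a cycle with exit admits non-invertible outputs that generate an infinite semigroup, and asked about the invertible case. Klimann and Picantin [5] answered this question. Theirs is the only previous proof I know of.

Their proof first prunes the automaton and then treats three cases by different methods.

1. If some exit has no path back to its cycle, they simulate the adding machine.
2. If the automaton is reversible, they make it invertible but not bireversible. They then apply a theorem of Akhavi, Klimann, Lombardy, Mairesse and Picantin, which says that such automata generate infinite groups.
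3. Otherwise, they find two letters on which a cycle with exit survives. They pass to the dual automaton and apply a pumping lemma for reversible two-state automata, derived from [4]. They then use the fact that duality preserves finiteness.

The proof below treats all automata and all alphabets at once, and it invokes no outside result. It needs no pruning, duality, reversibility, pumping lemma or reduction to two letters. It also yields level-transitivity, which the constructions in cases 1 and 3 do not provide on alphabets of three or more letters.

Two ingredients have earlier sources. For a binary alphabet, our choice of outputs is the one made in [5]. The induction step is the standard test for level-transitivity, as in [2, proof of Lemma 3] and [3, Proposition 4.2], and we prove it where it is used.

The new point is how to combine them. In the binary argument of [5], words are read from one fixed state of the cycle. This gives information only at an arithmetic progression of lengths, and the two-letter pumping lemma is used to finish. We let the starting state move backwards around the cycle, which gives information at *every* length. With a full cyclic permutation in place of the transposition, a direct induction then works over any alphabet.

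## 3. Proof of the theorem

**Construction.** Let $C\colon x_1\to\cdots\to x_m\to x_1$ be a shortest cycle with an exit. Number its states so that the exit is $x_m\to y$, with $y\ne x_1$. Then $y$ is not on $C$. Indeed, if $y=x_k$ with $k\ge2$, then $x_k\to\cdots\to x_m\to x_k$ is a shorter cycle, and it has the exit $x_m\to x_1$.

Identify $\Sigma$ with $\mathbb Z/d\mathbb Z$, where $d=|\Sigma|\ge2$. For $a\in\Sigma$, put

$$\rho_y(a)=a+1,\qquad \rho_q(a)=a\quad\text{for all } q\ne y.$$

**Induction.** We show that the resulting group $G$ is transitive on $\Sigma^n$ for every $n$. This is trivial for $n=0$. Suppose it holds for some $n\ge0$.

Take the path formed by the last $n$ transitions of the left-infinite path

$$\cdots\to x_1\to\cdots\to x_m\to x_1\to\cdots\to x_m\to y.$$

Let $q$ be its starting state and $u\in\Sigma^n$ its label. (If $n=0$, then $q=y$ and $u$ is empty.) When a word $ua$ is read from $q$, the letters of $u$ are read by states of $C$, which copy them, and the last letter $a$ is read by $y$. Hence

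$$\rho_q(ua)=u\,(a+1)\qquad\text{for every }a\in\Sigma.$$

So all the words of $u\Sigma$ lie in a single $G$-orbit.

Now let $v\in\Sigma^n$. By the induction hypothesis, some $g\in G$ maps $v$ to $u$. By (1), it maps $v\Sigma$ to $u\Sigma$. Thus every word of length $n+1$ lies in that same orbit, which completes the induction.

Since $G$ has an orbit of size $d^n$ for every $n$, it is infinite. ∎

## 4. Consequences

The proof uses only that the states of $C$ copy their input letter and that $y$ permutes the alphabet in a single cycle. The permutations at all other states may therefore be chosen arbitrarily.

The theorem also recovers Antonenko's result on infinite semigroups. The semigroup generated by the maps $\rho_q$ is infinite, because a finite semigroup of permutations is a group and would have to equal $G$.

Finally, the characterization in [5] gains a third equivalent condition.

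**Corollary.** *For an automaton over an alphabet with at least two letters, the following are equivalent:*

- (a) *it has a cycle with exit;*
- (b) *some invertible enrichment generates a level-transitive group;*
- (c) *some invertible enrichment generates an infinite group.*

*Proof.* The theorem gives (a) ⇒ (b), and (b) ⇒ (c) holds because $|\Sigma^n|$ is unbounded. The implication (c) ⇒ (a) is the result of Antonenko and Russyev [1, 6]. We include a proof for completeness.

Suppose that no cycle has an exit, and let $N=|A|$. A path of length $N$ repeats a state, so it meets a cycle. From then on it goes around that cycle whatever the input is, and the length of the cycle divides $N!$. Hence, for any invertible enrichment, each generator acts by

$$u\,a_1\cdots a_r\ \longmapsto\ f(u)\,\pi_{u,1}(a_1)\cdots\pi_{u,r}(a_r)\qquad(u\in\Sigma^N,\ r\ge0).$$

Here $f$ is a permutation of $\Sigma^N$, and $\pi_{u,t}$ is a permutation of $\Sigma$ depending only on $u$ and on $t$ modulo $N!$. The length- and prefix-preserving permutations of $\Sigma^*$ of this form are finite in number and closed under composition. They therefore form a finite group, which contains $G$. ∎
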